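\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\sd}{s_{\mathrm d}}
\newcommand{\se}{s_{\mathrm e}}
\newcommand{\DWZ}{D_\ell^{\mathrm{WZ}}}

\begin{document}
\title{A Short Converse for Finite--State Source--Channel Coding of
Individual Sequences with Decoder Side Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider an individual source sequence that is sent across a memoryless
channel to a periodically varying finite--state decoder, which also observes
the source through a second memoryless channel. Merhav (2021) bounded the
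expected distortion of such a system from below by means of the Wyner--Ziv
distortion--rate function of the empirical block distribution of the source.
We give a short proof of this theorem. When one block is picked at random, its
channel output and the decoder state at its beginning together form an
admissible Wyner--Ziv auxiliary variable, and the bound follows from the
definition of the distortion--rate function. The proof uses no coding theorem
and no asymptotic estimate. It also gives somewhat more than the original
theorem: the encoder may be arbitrary, and the redundancy term that depends on
the sequence length and on the number of encoder states disappears. We close
with consequences for systems without side information and for the
excess--distortion probability.
\end{abstract}

\section{Introduction}

The coding of individual sequences by finite--state machines goes back to Ziv
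\cite{Ziv78} and to Ziv and Lempel \cite{ZL78}. In \cite{Ziv80}, Ziv added a
fidelity criterion and a discrete memoryless channel (DMC), so that the source
is deterministic while the noise is random. Merhav \cite{M14} revisited the
converse for this {\em semi--deterministic} model, allowing a general encoder
and a decoder with a periodic clock. Noisy side information at the decoder, as
in the Wyner--Ziv (W--Z) problem \cite{WZ76}, was treated for individual
sequences and a noiseless link by Merhav and Ziv \cite{MZ06}.

These two lines of work were joined by Merhav in \cite{M21}. The main result
there, Theorem 2, is a lower bound on the expected distortion in the presence
of both a noisy channel and noisy side information. Its proof, the only one
known to us, works with the empirical distribution of the {\em realized}
channel outputs and decoder states. This distribution is random, and it need
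not satisfy the Markov relations of the system. The proof has four main
ingredients:
(i) an estimate of the bias of an empirical conditional entropy, based on an
asymptotic expansion (see \cite{CB90}) and on a separation of frequent blocks
from rare ones;
(ii) a replacement of the decoder state by a deterministic function of the
source block;
(iii) an operational argument, in which that function is appended to a W--Z
code; and
(iv) an averaging step that rests on the convexity of the W--Z
rate--distortion function.

In this work, we prove the theorem without any of these four ingredients. We
draw a block index at random, independently of the noise, and examine the
selected block under the true probability law. The main observation is that the
decoder state at the beginning of a block, although driven by the side
information, has seen only {\em earlier} side information. Given the source
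block, the state and the current channel output are therefore jointly
independent of the current side information. This is exactly the condition that
the W--Z formula imposes on its auxiliary variable. It then remains to bound
the rate and the distortion of this one variable, and each takes a single
display.

Several of the ideas that we use are due to others. The view of the decoder
state as a few extra bits per block, and the device of charging maximal
distortion to the symbols that the delay pushes out of the block, come from
\cite{M21}. A random index is the standard time--sharing device of converse
proofs, and Lomnitz and Feder \cite{LF10} applied it to the blocks of an
individual noise sequence. It amounts to working with the expectation of the
empirical distribution, which Merhav does in his later paper on the wiretap
channel \cite{M21w}. That paper is the closest to ours in method, and its first
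converse is also free of the number of encoder states. It concerns almost
lossless reconstruction, however, and the side information in its converse is
an individual sequence known at both ends, so that no W--Z Markov condition
arises. What we add is the verification that the pair (channel output, decoder
state) meets this condition as it stands, and the resulting proof.

The paper is organized as follows. Section \ref{model} fixes the notation and
the model. Section \ref{back} recalls the relevant information quantities and
the bound of \cite{M21}. Section \ref{main} contains the theorem and its proof.
Section \ref{ext}, on which the proof does not depend, presents two variations.

\section{Notation and Problem Formulation}
\label{model}

\subsection{Notation}

Capital letters stand for random variables, lower case letters for their values
and for deterministic quantities, and calligraphic letters for alphabets, all
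of which are finite. We write $u_i^j=(u_i,\ldots,u_j)$ and $u^n=u_1^n$. The
period $\ell$ is assumed to divide $n$, as in \cite{M21}. Bold face is reserved
for $\ell$--vectors. In particular,
\[
\bu_j=u_{j\ell+1}^{j\ell+\ell},\qquad j=0,1,\ldots,n/\ell-1,
\]
is the $j$--th block of $u^n$, and likewise for the other sequences. The
empirical distribution of these blocks is
\[
P_{\hat U^\ell}(\bu)=\frac{\ell}{n}\sum_{j=0}^{n/\ell-1}1\{\bu_j=\bu\},
\]
and $P_{\hat U}$ and $P_{\hat X}$ are the empirical distributions of the single
letters of $u^n$ and $x^n$. For a channel $P_{Y|X}$, we denote by
$P_{Y|X}^\ell$ its memoryless extension to $\ell$--vectors, and by
$I(P_X,P_{Y|X})$ its mutual information under the input distribution $P_X$.
Logarithms are binary.

\subsection{Problem Formulation}

An individual sequence $u_1,u_2,\ldots$, over an alphabet $\mathcal U$ of size
$\alpha$, is encoded into a deterministic sequence $x_1,x_2,\ldots$ over
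$\mathcal X$, subject to the cost constraint
\begin{equation}
\label{cost}
\sum_{i=1}^n\phi(x_i)\le n\Gamma .
\end{equation}
In \cite{M21}, the encoder is a machine with $\se$ states and period $\ell$. We
need no such assumption, and we admit every sequence that satisfies
(\ref{cost}).

A DMC $P_{Y|X}$, fed by $\{x_i\}$, produces $\{Y_i\}$. Independently, a DMC
$P_{W|U}$, fed by $\{u_i\}$, produces the side information $\{W_i\}$. The
decoder has $\sd$ states, a fixed initial state $Z_1$, period $\ell$ and delay
$d$. With $t=i \bmod \ell$, it operates according to
\begin{align}
V_{i-d}&=f_t(W_i,Y_i,Z_i), & i&\ge d+1,\label{out}\\
Z_{i+1}&=g_t(W_i,Y_i,Z_i), & i&\ge 1,\label{next}
\end{align}
where $Z_i$ is the state and $V_i\in\mathcal V$ is the reconstruction of $u_i$.
Until Section \ref{ext}, it does not matter how the last $d$ symbols of $V^n$
are obtained. They may be set arbitrarily, as in \cite{M21}, or produced by
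running the system until time $n+d$.

Let $\rho:\mathcal U\times\mathcal V\to[0,\rho_{\max}]$, $\rho_{\max}<\infty$,
be a distortion measure, extended additively to vectors. Our goal is a lower
bound on
\[
\bar D=\frac1n\sum_{i=1}^n\bE\{\rho(u_i,V_i)\}.
\]

\section{Background}
\label{back}

Let $(\bU,\bW)$ have the distribution $P_{\hat U^\ell}\times P_{W|U}^\ell$. The
W--Z distortion--rate function of this pair, that is, the inverse of its W--Z
rate--distortion function \cite{WZ76}, is
\begin{equation}
\label{wz}
\DWZ(R)=\min\left\{\frac1\ell\bE\{\rho(\bU,G(A,\bW))\}:\
A\to\bU\to\bW,\ \ I(\bU;A|\bW)\le\ell R\right\}.
\end{equation}
The minimum is over all finite--valued random variables $A$ that satisfy the
indicated Markov and rate conditions, and over all functions $G$ with values in
$\mathcal V^\ell$. In \cite{M21}, this function is called
$D^{\mathrm{WZ}}_{\hat U^\ell|W^\ell}$, and $A$ is confined to $\alpha^\ell+1$
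values. It is well known that this restriction does not affect the minimum, and
the Appendix recalls why. Clearly, $\DWZ$ is non--increasing and is at most
$\rho_{\max}$.

The capacity--cost function $C(\Gamma)$ is the maximum of $I(P_X,P_{Y|X})$
subject to $\sum_xP_X(x)\phi(x)\le\Gamma$. By (\ref{cost}), $P_{\hat X}$ is
feasible in this maximization. Hence, if $\bY$ is the response of the DMC to a
random $\ell$--vector $\bX$ whose marginals $P_1,\ldots,P_\ell$ average to
$P_{\hat X}$, we have the textbook inequalities
\begin{equation}
\label{dmc}
I(\bX;\bY)\le\sum_{t=1}^\ell I(P_t,P_{Y|X})
\le\ell I(P_{\hat X},P_{Y|X})\le\ell C(\Gamma).
\end{equation}
The first holds because $H(\bY)$ is subadditive and $H(\bY|\bX)$ is additive
over the coordinates. The second is the concavity of mutual information in the
input distribution.

In this notation, Theorem 2 of \cite{M21} states that for an encoder with $\se$
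states and period $\ell$,
\begin{equation}
\label{old}
\bar D\ge\DWZ\left(C(\Gamma)+\frac{\log\sd}{\ell}
+\frac{\se\alpha^\ell\log|\mathcal Y|}{\sqrt n}
+o\left(\frac1{\sqrt n}\right)\right)-\frac{\rho_{\max}d}{\ell}.
\end{equation}
(The remainder is printed as $o(n)$ in the statement there, and as
$o(1/\sqrt n)$ in the proof.)

\section{The Converse with Side Information at the Decoder}
\label{main}

We prove the following form of the bound.

\begin{theorem}
\label{thm}
For every $u^n$, every channel input that satisfies (\ref{cost}), and every
decoder with $\sd$ states, period $\ell$ and delay $d$,
\begin{equation}
\label{new}
\frac1n\sum_{i=1}^n\bE\{\rho(u_i,V_i)\}\ge
\DWZ\left(C(\Gamma)+\frac{\log\sd}{\ell}\right)-\frac{\rho_{\max}d}{\ell}.
\end{equation}
The same holds with $I(P_{\hat X},P_{Y|X})$ in place of $C(\Gamma)$.
\end{theorem}

\noindent
{\bf Discussion.}

Since $\DWZ$ is non--increasing, (\ref{new}) implies (\ref{old}) for every $n$
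and $\se$, with the remainder equal to zero. The term that has been removed is
small only when $n\gg\se^2\alpha^{2\ell}$, whereas (\ref{new}) places no demand
on $n$ beyond divisibility by $\ell$.

It was observed in \cite{M21} that (\ref{old}) depends on $\se$ much more
weakly than on $\sd$. Theorem \ref{thm} shows that no dependence on $\se$ is
needed at all. That parameter entered (\ref{old}) only through the bias of an
empirical entropy, and no entropy is estimated here. Nor do we need to make the
decoder state a function of the source block, because (\ref{wz}) already allows
$A$ to depend on $\bU$ randomly.

The coefficient of $(\log\sd)/\ell$, by contrast, cannot be reduced in general.
Take binary alphabets, the Hamming distortion, and two channels whose outputs
are independent of their inputs. Let $u^n$ cycle through all $2^\ell$ blocks a
whole number of times. A decoder whose $\sd=2^\ell$ states count the blocks
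reproduces $u^n$ exactly. Here $C(\Gamma)=0$ and $\DWZ(R)=h^{-1}(1-R)$ for
$0\le R\le1$, where $h$ is the binary entropy function on $[0,1/2]$. A
coefficient $c\in[0,1)$ would thus give $0\ge h^{-1}(1-c)-d/\ell$, which fails
for large $\ell$.

\medskip
\noindent
{\em Proof of Theorem \ref{thm}.}
We may assume that $d<\ell$, since otherwise the right--hand side of
(\ref{new}) is not positive. Let $J$ be uniform on $\{0,\ldots,n/\ell-1\}$ and
independent of the outputs of both channels, and set
\[
(\bU,\bX,\bW,\bY,Z)=(\bu_J,\bx_J,\bW_J,\bY_J,Z_{J\ell+1}),
\qquad A=(\bY,Z).
\]
We show that $A$ is a candidate in the minimization (\ref{wz}).

By (\ref{next}), $Z_{j\ell+1}$ is a function of $(W^{j\ell},Y^{j\ell})$. The
channels are memoryless and independent, so for each fixed $j$, the variables
$Z_{j\ell+1}$, $\bY_j$ and $\bW_j$ are independent. That is,
\begin{equation}
\label{law}
\Pr\{J=j,Z=z,\bY=\by,\bW=\bw\}=
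\frac{\ell}{n}\Pr\{Z_{j\ell+1}=z\}\,
P_{Y|X}^\ell(\by|\bx_j)\,P_{W|U}^\ell(\bw|\bu_j).
\end{equation}
The last factor depends on $(j,z,\by)$ only through $\bu_j$. Hence
$A\to\bU\to\bW$ is a Markov chain, and $(\bU,\bW)$ has the distribution
$P_{\hat U^\ell}\times P_{W|U}^\ell$, as required in (\ref{wz}). In the same
way, $\bU\to\bX\to\bY$ is a Markov chain whose second link is $P_{Y|X}^\ell$.
The marginals of $\bX$ average to $P_{\hat X}$. Therefore,
\begin{equation}
\label{rate}
I(\bU;A|\bW)\le I(\bU;A)\le I(\bU;\bY)+H(Z)
\le I(\bX;\bY)+\log\sd\le\ell C(\Gamma)+\log\sd .
\end{equation}
The first step holds because the Markov chain $A\to\bU\to\bW$ gives
$I(\bU;A|\bW)=I(\bU;A)-I(\bW;A)$. The others use, in turn, the chain rule, the
data processing inequality, and (\ref{dmc}).

Now let $G((\by,z),\bw)$ be obtained by running the decoder for one period,
from the clock value of time $1$ and the state $z$, on the inputs $(\bw,\by)$.
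We keep the outputs of steps $d+1,\ldots,\ell$ and append $d$ fixed symbols.
All blocks start at the same clock value, so by (\ref{out}) and (\ref{next}),
the first $\ell-d$ components of $G(A,\bW)$ are
$V_{J\ell+1},\ldots,V_{J\ell+\ell-d}$. Since $0\le\rho\le\rho_{\max}$,
\begin{equation}
\label{dist}
\frac1\ell\bE\{\rho(\bU,G(A,\bW))\}\le
\frac1n\sum_{j=0}^{n/\ell-1}\sum_{t=1}^{\ell-d}
\bE\{\rho(u_{j\ell+t},V_{j\ell+t})\}+\frac{\rho_{\max}d}{\ell}
\le\bar D+\frac{\rho_{\max}d}{\ell}.
\end{equation}
By (\ref{rate}), the pair $(A,G)$ is feasible in (\ref{wz}) at
$R=C(\Gamma)+(\log\sd)/\ell$, and so the left--hand side of (\ref{dist}) is at
least $\DWZ(R)$. This proves (\ref{new}). Omitting the last inequality of
(\ref{dmc}) gives the second assertion. \hfill$\Box$

\section{Variations and Extensions}
\label{ext}

In this section, the system runs until time $n+d$, so that all of $V^n$ is
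produced by (\ref{out}).

\subsection{No Side Information}

When $|\mathcal W|=1$, the function $\DWZ$ reduces to the ordinary
distortion--rate function $D_\ell$ of $P_{\hat U^\ell}$, and the delay term can
be dropped as well. Specifically, let $P_{\tilde X}$ be the empirical
distribution of $x_{d+1}^{n+d}$. Then for every $d$,
\begin{equation}
\label{nosi}
\bar D\ge D_\ell\left(I(P_{\tilde X},P_{Y|X})+\frac{\log\sd}{\ell}\right).
\end{equation}
To see this, keep $\bU=\bu_J$ in the above proof, but shift the other variables
by $d$:
\[
\bX=x_{J\ell+d+1}^{J\ell+d+\ell},\qquad
\bY=Y_{J\ell+d+1}^{J\ell+d+\ell},\qquad Z=Z_{J\ell+d+1}.
\]
The marginals of $\bX$ now average to $P_{\tilde X}$, so the steps of
(\ref{rate}) give $I(\bU;A)\le\ell I(P_{\tilde X},P_{Y|X})+\log\sd$. The whole
block $V_{J\ell+1}^{J\ell+\ell}$ is a fixed function of $A=(\bY,Z)$, so no
symbols need to be appended, and (\ref{nosi}) follows. For comparison, the rate
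added to the capacity in \cite[Theorem 1]{M14} is
$(2\log\sd+d\log|\mathcal V|)/\ell+O(1/\sqrt n)$.

\subsection{Excess--Distortion Probability}

The change of measure used in \cite{M21} turns these bounds into bounds on the
tail of $T=\frac1n\sum_{i=1}^n\rho(u_i,V_i)$. Fix
$0\le D<D+\Delta\le\rho_{\max}$ and put $p=\Delta/(\rho_{\max}-D)$. Let
$Q_{Y|X}$ and $Q_{W|U}$ be DMCs that vanish wherever the true channels do, and
that satisfy
\begin{equation}
\label{cond}
D^{\mathrm{WZ}}_{\ell,Q}\left(I(P_{\hat X},Q_{Y|X})+\frac{\log\sd}{\ell}\right)
\ge D+\Delta+\frac{\rho_{\max}d}{\ell},
\end{equation}
where $D^{\mathrm{WZ}}_{\ell,Q}$ is (\ref{wz}) with $Q_{W|U}$ in place of
$P_{W|U}$. In terms of conditional divergences, define
\[
K=D(Q_{Y|X}\|P_{Y|X}|P_{\hat X})+D(Q_{W|U}\|P_{W|U}|P_{\hat U}).
\]
We claim that
\begin{equation}
\label{tail}
\Pr\{T\ge D\}\ge\frac p2\,2^{-\lambda},\qquad
\lambda=nK+2d\sigma+2\sigma\sqrt{(n+d)/p},
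\end{equation}
where $\sigma>0$ depends only on the true channels.

Indeed, let $P$ and $Q$ be the laws of $(W^{n+d},Y^{n+d})$ under the true and
the auxiliary channels. Theorem \ref{thm}, applied under $Q$, gives
\[
D+\Delta\le\bE_Q\{T\}\le D+(\rho_{\max}-D)\,Q\{T\ge D\},
\]
so that $Q\{T\ge D\}\ge p$. Under $Q$, the log--likelihood ratio $L=\log(Q/P)$
is a sum of $2(n+d)$ independent terms. Their second moments are continuous
functions of the auxiliary channels on a compact set, and hence are bounded by
some $\sigma^2$. Thus $L$ has mean at most $nK+2d\sigma$ and variance at most
$2(n+d)\sigma^2$, and Chebyshev's inequality yields $Q\{L>\lambda\}\le p/2$. It
follows that
\[
P\{T\ge D\}\ge2^{-\lambda}\,Q\{T\ge D,\ L\le\lambda\}\ge\frac p2\,2^{-\lambda}.
\]

Without side information, we may use (\ref{nosi}) instead of Theorem \ref{thm}.
Then $P_{\tilde X}$ replaces $P_{\hat X}$, and the delay term is absent from
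(\ref{cond}). Let $R_\ell$ be the rate--distortion function corresponding to
$D_\ell$, and suppose that $R=R_\ell(D+\Delta)-(\log\sd)/\ell$ is positive and
finite. The condition then holds whenever $I(P_{\tilde X},Q_{Y|X})\le R$.
Choosing the best such channel, we obtain
$\Pr\{T\ge D\}\ge2^{-nE_{\mathrm{sp}}(R)-O(\sqrt n)}$, where
\[
E_{\mathrm{sp}}(R)=\sup_{Q_X}\ \inf_{\{Q_{Y|X}:\ I(Q_X,Q_{Y|X})\le R\}}
D(Q_{Y|X}\|P_{Y|X}|Q_X).
\]
This is the sphere--packing exponent of \cite[Theorem 1]{M21}, with the rate
reduction there replaced by $(\log\sd)/\ell$.

\section*{Appendix}

We recall the standard argument (see \cite{WZ76}) by which $\alpha^\ell+1$
values of $A$ suffice in (\ref{wz}). Given a feasible pair $(A,G)$, fix $G$ and
the conditional distributions of $(\bU,\bW)$ given $A=a$. Let the weights
$q(a)\ge0$ of the values of $A$ vary, subject to
\[
\sum_aq(a)P_{\bU|A}(\bu|a)=P_{\hat U^\ell}(\bu)\quad\mbox{for all }\bu,
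\qquad
\sum_aq(a)H(\bU|\bW,A=a)=H_0,
\]
where $H_0$ is the original value of $H(\bU|\bW,A)$. These $\alpha^\ell+1$
linear equations force $\sum_aq(a)=1$ and are satisfied by the original
weights, so they define a non--empty bounded polytope. Each of its points
preserves the Markov chain, the distribution of $(\bU,\bW)$, and
$I(\bU;A|\bW)=H(\bU|\bW)-H_0$. The expected distortion is linear in $q$, and so
it is minimized at a vertex. A vertex has at most $\alpha^\ell+1$ non--zero
coordinates.

\end{document}
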